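\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frat}{Frat}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\pr}{pr}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
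\newcommand{\fS}{\mathfrak S}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\cj}[2]{{}^{#1}#2}

\title{\LARGE\sffamily\bfseries Coprime Torsion and Dense Perfect Subgroups\\ of Profinite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a profinite group is prosolvable if and only if it has no nontrivial finitely generated perfect abstract subgroup. In particular, non-abelian free profinite groups are not locally indicable. This answers a question of Jaikin-Zapirain.

Nikolov conjectured that a single finitely generated perfect group maps onto all $d$-generated finite perfect groups. We prove this, with no restriction on chief length, for all finite perfect groups without a large simple quotient of type $\PSL_2$, $\PSL_3$, $\PSU_3$ or $\Sz$. We prove it with no exceptions when the covering group is only required to have finite abelianization.

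The main step is to solve equations between torsion elements of coprime orders in the universal $p$-Frattini cover of a minimal simple group.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Which properties of a finitely generated profinite group can be realized by a dense finitely generated abstract subgroup? Perfectness is a basic test case. One can write the topological generators of a perfect profinite group as products of commutators, but this brings in new elements, which must be written as products of commutators in their turn. To obtain a finitely generated perfect subgroup, the process has to close up. Nikolov \cite{Nikolov} conjectured that it can always be made to do so, in the following two forms.

\medskip
\noindent\textbf{Conjecture A.} \emph{For every $d\geq2$, some finitely generated perfect group maps onto all $d$-generated finite perfect groups.}

\smallskip
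\noindent\textbf{Conjecture B2.} \emph{Every finitely generated perfect profinite group has a dense finitely generated perfect subgroup.}
\medskip

Segal \cite{Segal} had constructed a finitely generated perfect group mapping onto all non-abelian finite simple groups. Nikolov \cite[Theorem 2]{Nikolov} proved Conjecture A for groups having a series of \emph{bounded length} with abelian or semisimple factors. Pagano and Shusterman \cite{PS} recently proved the profinite version of Conjecture A, which is Nikolov's Conjecture B1, by constructing a universal $d$-generated perfect profinite group $U_d$. As a result, Conjectures A and B2 are equivalent.

These results leave B2 open already for virtually pro-$p$ groups. Nikolov singles out the virtually pronilpotent case, because it would decide a question of Jaikin-Zapirain recorded in \cite{Nikolov}: is a non-abelian free profinite group locally indicable? Here a group is \emph{locally indicable} if each nontrivial finitely generated subgroup maps onto $\Z$. Our first result answers this question, and determines all profinite groups that contain finitely generated perfect subgroups.

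\begin{theorem}\label{thm:prosolvable}
A profinite group is prosolvable if and only if it has no nontrivial finitely generated perfect abstract subgroup. In particular, no non-abelian free profinite group is locally indicable.
\end{theorem}

Our main result removes every restriction on length from the known cases of Conjecture A. The only remaining hypothesis concerns the simple quotients. Recall that a \emph{section} of a group is a quotient of a subgroup.

\begin{theorem}\label{thm:main}
For all integers $d,n\geq2$ there is a finitely presented perfect group $\Gamma_{d,n}$ with the following property. Let $G$ be a $d$-generated finite perfect group, and suppose that each simple quotient of $G$ has a non-abelian simple section of order at most $n$. Then $\Gamma_{d,n}$ maps onto $G$.

In particular, if $n$ exceeds an absolute constant, then $\Gamma_{d,n}$ maps onto every $d$-generated finite perfect group that has no simple quotient of order greater than $n$ of the form
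\begin{equation}\label{eq:families}
\PSL_2(q),\qquad \PSL_3(q),\qquad \PSU_3(q),\qquad \Sz(q).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:B2}
Conjecture B2 holds for every finitely generated perfect profinite group that has only finitely many of the simple groups \eqref{eq:families} as continuous quotients. In particular, it holds for all virtually prosolvable groups.
\end{corollary}

If a finite abelianization is allowed, no exceptions are needed.

\begin{theorem}\label{thm:finite-ab}
For every $d\geq2$ there is a finitely presented group with finite abelianization that maps onto all $d$-generated finite perfect groups. Consequently, every finitely generated perfect profinite group, and in particular $U_d$, has a dense finitely generated subgroup with finite abelianization.
\end{theorem}

We do not settle Conjecture A in full. We show in Corollary \ref{cor:one-group} that it is equivalent to Conjecture B2 for one explicit group, built from the groups $\PSL_2(q)$ and $\Sz(q)$.

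\subsection{Method of proof}

By a generation theorem of Nikolov and Segal \cite{NS}, it is enough to treat universal Frattini covers of simple groups. Such a cover is a fibre product of virtually pro-$p$ groups, one for each prime $p$, and these contain torsion of order prime to $p$. We exploit the torsion as follows.

\medskip
\noindent\textbf{Principle:} \emph{One equation can control several generators in the abelianization, if their orders are coprime.}
\medskip

Let $x$ and $y$ be torsion elements of coprime orders that generate such a virtually pro-$p$ group $G$ topologically. Suppose that $x'$ and $y'$ are conjugates of $x$ and $y$ in $G$ with $x'y'=xy$. Then $x'=x$ and $y'=y$ in the abelianization of any subgroup containing all four elements. Thus we may adjoin any finite number of solutions $(x',y')$ to $\langle x,y\rangle$ without enlarging its finite cyclic abelianization. We show that, under a numerical condition, the solutions are plentiful enough to express $xy$ as a product of commutators. The resulting group is perfect.

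The numerical condition compares fixed spaces with first cohomology. We verify a slightly more flexible version of it for all minimal simple groups. The equations are then solved by successive approximation. Their linearization vanishes on the trivial module, so the usual Hensel lemma does not apply. The errors in central factors are instead corrected by commutators from the preceding step.

Several ingredients have a history. Elements of pairwise coprime orders with product $1$ generate a perfect group, which is the easy half of Thompson's solvability criterion \cite{Thompson}. Lifting conjugacy classes of order prime to $p$ through Frattini covers, with prescribed product, is the subject of Fried's modular towers \cite{BF}. Guralnick and Tiep \cite[Section 2]{GT} proved a lifting theorem for one such equation when $p$ is odd. We need systems of equations, and also $p=2$. Our approximation argument is modelled on Serre's argument for commutators in pro-$p$ groups. The passage to the derived subgroup of a fibre product follows the treatment of central extensions in \cite[Section 7]{PS}. The use of large conjugacy classes to cover products of simple groups follows \cite{Nikolov}.

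\subsection{Layout of the paper}

Section \ref{sec:systems} introduces $p$-systems and finds them in the minimal simple groups. Section \ref{sec:frattini} solves the equations and proves Theorem \ref{thm:prosolvable}. Section \ref{sec:images} proves Theorem \ref{thm:main} and Corollary \ref{cor:B2}. Section \ref{sec:rank-one} treats simple quotients of rank one and proves Theorem \ref{thm:finite-ab}.

Throughout, $\cj{u}{a}=uau^{-1}$, and $\Gamma'$ is the abstract derived subgroup of $\Gamma$. A profinite group is called perfect if all its finite continuous quotients are perfect. Simple groups are finite and non-abelian.

\section{\texorpdfstring{$p$}{p}-systems}\label{sec:systems}

Let $T$ be a simple group and $p$ a prime. For a finite $\F_p[T]$-module $V$ and an element or subgroup $A$ of $T$, put
$$
c_V(A)=\dim V-\dim V^A.
$$
If $V$ is simple and nontrivial, the space of $1$-cocycles satisfies
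$$
\dim Z^1(T,V)=\dim V+\dim H^1(T,V).
$$

\begin{definition}\label{def:system}
A \emph{$p$-system} in $T$ consists of subgroups $A_1,\ldots,A_s$ of order prime to $p$ and elements $x_i\in A_i$ such that:
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item the orders of the $x_i$ are pairwise coprime, and $A_i=\langle x_i\rangle A_i'$ for each $i$;
\item $T=\langle x_1,\ldots,x_s\rangle$;
\item $\sum_i c_V(A_i)>\dim Z^1(T,V)$ for every nontrivial simple $\F_p[T]$-module $V$.
\end{enumerate}
\end{definition}

The point of (S3) is that the inequality is strict. The weak inequality is automatic, by the following standard relative of Scott's lemma \cite{Scott}.

\begin{lemma}\label{lem:scott}
If $T=\langle x,y\rangle$ and $x,y$ have order prime to $p$, then $c_V(x)+c_V(y)\geq\dim Z^1(T,V)$.
\end{lemma}

\begin{proof}
A cocycle is determined by its restrictions to $\langle x\rangle$ and $\langle y\rangle$. These restrictions are coboundaries, and the two spaces of coboundaries have dimensions $c_V(x)$ and $c_V(y)$.
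\end{proof}

A simple group is \emph{minimal simple} if its proper subgroups are solvable. Every non-solvable finite group has a minimal simple section. By Thompson \cite{Thompson}, a minimal simple group is isomorphic to $\PSL_3(3)$, to some $\PSL_2(q)$, or to some $\Sz(q)$.

\begin{proposition}\label{prop:systems}
A minimal simple group $T$ has a $p$-system for every prime $p$ dividing $|T|$.
\end{proposition}

\begin{proof}
Nontrivial elements of pairwise coprime orders with product $1$ generate a nontrivial perfect subgroup, and hence generate $T$. Note also that every nontrivial simple module $V$ is faithful.

\emph{Case 1: $|T|$ has at least four prime divisors.} By \cite[Theorem 1.2]{GT}, a non-solvable finite group contains three nontrivial elements with product $1$ whose orders are powers of three distinct primes. Two of these, say $x_1$ and $x_2$, have order prime to $p$, and they generate $T$. Choose $x_3$ of prime order not dividing $p\,|x_1|\,|x_2|$, and put $A_i=\langle x_i\rangle$. Since $c_V(x_3)>0$, Lemma \ref{lem:scott} gives (S3).

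\smallskip
In the remaining cases $|T|$ has exactly three prime divisors. By \cite{Thompson,Herzog}, $T$ is then one of
$$
\Alt(5),\quad \PSL_2(7),\quad \PSL_2(8),\quad \PSL_2(17),\quad \PSL_3(3).
$$
The prime divisors are $2$, $3$ and $\ell$, where $\ell=5,7,7,17,13$ respectively. Each of these groups has one class of involutions, and contains elements of orders $2,3,\ell$ with product $1$. We take these facts, and the lists of maximal subgroups, from \cite{Atlas}.

\smallskip
\emph{Case 2: a Frobenius subgroup is available.} In ten cases $T$ has a generating pair $x,y$ and a Frobenius subgroup $F=O\rtimes\langle x\rangle$ of order prime to $p$, as follows.
$$
\begin{array}{c|l|c|c|c}
p & T & |x| & |y| & F\\ \hline
\ell & \text{all five groups} & 2 & 3 & C_3\rtimes C_2\\
3 & \Alt(5),\ \PSL_2(8),\ \PSL_2(17) & 2 & \ell & C_\ell\rtimes C_2\\
2 & \PSL_2(7),\ \PSL_3(3) & 3 & \ell & C_\ell\rtimes C_3
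\end{array}
$$
In the first two rows, $x$ and $y$ come from the triple of orders $2,3,\ell$. In the last row, the only maximal subgroup containing an element $y$ of order $\ell$ is $N_T(\langle y\rangle)$. So we may first choose $F$ and $x$, and then any $y$ such that $x$ does not normalize $\langle y\rangle$.

Take $(A_1,x_1)=(F,x)$ and $(A_2,x_2)=(\langle y\rangle,y)$. The $F$-submodule $[V,O]$ is nonzero. Over $\overline{\F}_p$ it is a sum of eigenspaces for nontrivial characters of $O$, and $\langle x\rangle$ permutes these freely. Hence $[V,O]$ contains a nonzero vector fixed by $x$, and this vector is not fixed by $F$. Thus $c_V(F)>c_V(x)$, and Lemma \ref{lem:scott} gives (S3).

\smallskip
\emph{Case 3: the five remaining pairs $(T,p)$.} Choose $x$ and $y$ of the orders shown below, and take $A_1=\langle x\rangle$ and $A_2=\langle y\rangle$. No maximal subgroup contains elements of both orders, so $T=\langle x,y\rangle$. The last column lists the triples $(\dim W,\dim W^x,\dim W^y)$ for the nontrivial simple $\overline{\F}_p[T]$-modules $W$. They are computed from the Brauer characters \cite{Brauer}.
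$$
\begin{array}{l|c|c|c|l}
T & p & |x| & |y| & (\dim W,\dim W^x,\dim W^y)\\ \hline
\Alt(5) & 2 & 3 & 5 & (2,0,0),\ (4,2,0)\\
\PSL_2(8) & 2 & 7 & 9 & (2,0,0),\ (4,0,0),\ (8,2,0)\\
\PSL_2(17) & 2 & 9 & 17 & (8,0,0),\ (16,2,0)\\
\PSL_2(7) & 3 & 4 & 7 & (3,1,0),\ (6,2,0),\ (7,1,1)\\
\PSL_3(3) & 3 & 8 & 13 & (3,0,0),\ (6,1,0),\ (7,1,1),\ (15,1,0),\ (27,3,3)
\end{array}
$$
After extension of scalars, (S3) follows from the inequalities
$$
\dim W^x+\dim W^y+\dim H^1(T,W)<\dim W.
$$
Guralnick and Hoffman \cite[Theorem 1]{GH} proved that $\dim H^1(T,W)\leq\frac12\dim W$ for faithful simple modules. The table gives $\dim W^x+\dim W^y<\frac12\dim W$, except for the $4$-dimensional module of $\Alt(5)$. That module is projective, so its $H^1$ vanishes and the inequality holds for it too.
\end{proof}

\section{Frattini covers}\label{sec:frattini}

We recall some facts from \cite[Chapter 22]{FJ}. Every profinite group $T$ has a \emph{universal Frattini cover} $\widetilde T\to T$. The group $\widetilde T$ is projective, and the kernel lies in $\Frat(\widetilde T)$ and is therefore pronilpotent. A subgroup of $\widetilde T$ is dense as soon as its image in $T$ is dense. If $T$ is finite, then only primes dividing $|T|$ divide the order of the kernel. The goal of this section is the following result.

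\begin{theorem}\label{thm:frattini}
If $T$ is a minimal simple group, then $\widetilde T$ has a dense finitely generated perfect subgroup.
\end{theorem}

In Sections \ref{subsec:approx}--\ref{subsec:one-prime}, $G$ is a profinite group with an open normal pro-$p$ subgroup $P\leq\Frat(G)$ such that $T=G/P$ is simple. Then $G$ is finitely generated and perfect. In these three subsections, $[B,C]$ and $B^p$ denote the closed subgroups generated by commutators and by $p$-th powers, and $B^{\times n}$ is a Cartesian power. Put
$$
R=\Z_p[[G]],\qquad I=\ker(R\to\Z_p),\qquad \fm=\ker(R\to\F_p[T]),\qquad N=P^p[P,P].
$$
The ideal $\fm$ is open and lies in the Jacobson radical of $R$. If $g_1,\ldots,g_r$ generate $G$ topologically, then $I=\sum_i(1-g_i)R$. In particular, $I\fm$ is open in $I$.

The subgroup $N$ is open in $G$, and so is $[N,G]$. Indeed, $G/[N,G]$ has a centre of finite index, so its derived subgroup is finite by Schur's theorem. This derived subgroup is dense because $G$ is perfect.

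\subsection{Successive approximation}\label{subsec:approx}

A \emph{conjugation word} in the variables $u=(u_1,\ldots,u_n)$ is a product
$$
f(u)=b_1(u)\cdots b_L(u)
$$
in which each factor is either a constant from $G$ or of the form $\cj{u_i}{a}$ with $a\in G$. Its \emph{derivative} $D_f(u)$ is the row vector with $i$-th entry
$$
\sum_{k:\ b_k\text{ involves }u_i} b_1(u)\cdots b_{k-1}(u)\bigl(1-b_k(u)\bigr)\ \in\ I.
$$
Let $B\leq P$ be a closed normal subgroup of $G$, and regard $M=B/[B,B]$ as a left $R$-module. For $v\in B$ and $b\in G$ we have $\cj{v}{b}=\bigl(v\cdot(\cj{b}{v})^{-1}\bigr)b$, and the first factor represents $(1-b)v$ in $M$. Hence, for $v\in B^{\times n}$,
\begin{equation}\label{eq:linearization}
f(vu)f(u)^{-1}=D_f(u)\,v\quad\text{in }M.
\end{equation}

\begin{lemma}\label{lem:approx}
Let $f_1,\ldots,f_m$ be conjugation words in $n$ variables, and let $D(u)$ be the matrix with rows $D_{f_j}(u)$. Suppose that $D(1)R^{\oplus n}=I^{\oplus m}$. Then for all $t_1,\ldots,t_m\in[N,G]$ there is $u\in N^{\times n}$ such that
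$$
f_j(u)=t_jf_j(1)\qquad(1\leq j\leq m).
$$
\end{lemma}

\begin{proof}
We first show that the hypothesis persists at every $u\in N^{\times n}$. The map $w\mapsto w-1$ is a continuous homomorphism from $P$ to the elementary abelian $p$-group $I/I\fm$, so it kills $N$. Therefore the kernel of $R\to\Z_p[G/N]$ lies in $I\fm$, and $D(u)\equiv D(1)$ modulo $I\fm$. By Nakayama's lemma, $D(u)R^{\oplus n}=I^{\oplus m}$. It follows that, for $M=B/[B,B]$ as above,
\begin{equation}\label{eq:onto}
D(u)M^{\oplus n}=(IM)^{\oplus m}.
\end{equation}
Here $IM$ is the image of $[B,G]$ in $M$.

Put $N_0=N$ and $N_{i+1}=N_i^p[N_i,P]$. These subgroups form a basis of neighbourhoods of $1$. We claim that
\begin{equation}\label{eq:commutators}
[N_i,N_i]\leq[N_i,N]\leq[N_{i+1},P].
\end{equation}
To see this, work modulo $[N_{i+1},P]$. Then $P$ centralizes $[N_i,P]$, so the commutator map on $N_i\times P$ is bimultiplicative with values in an abelian group. It therefore kills $N_i\times[P,P]$. For $v\in N_i$ and $w\in P$ we also have $[v,w^p]=[v^p,w]=1$. This proves \eqref{eq:commutators}.

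Suppose that we have found $u\in N^{\times n}$ for which all the errors
$$
e_j(u)=t_jf_j(1)f_j(u)^{-1}
$$
lie in $[N_i,G]$. For $i=0$ we may take $u=1$. By \eqref{eq:linearization} and \eqref{eq:onto} with $B=N_i$, there is $v\in N_i^{\times n}$ such that $f_j(vu)f_j(u)^{-1}\equiv e_j(u)$ modulo $[N_i,N_i]$ for all $j$. Then \eqref{eq:commutators} gives
$$
e_j(vu)\in[N_i,N_i]\leq[N_{i+1},G].
$$
Iterating, we obtain a sequence that converges to a solution.
\end{proof}

\subsection{The linear system}\label{subsec:linear}

Fix a $p$-system in $T$. By the Schur--Zassenhaus theorem, each $A_i$ lifts isomorphically to a subgroup of $G$. We use the same letters $A_i$ and $x_i$ for the lifts, and put $\Gamma_0=\langle A_1,\ldots,A_s\rangle$. Since $P\leq\Frat(G)$, the $x_i$ generate $G$ topologically.

Define a homomorphism of right $R$-modules by
$$
\delta:R^{\oplus s}\longrightarrow I,\qquad \delta(r_1,\ldots,r_s)=\sum_{i=1}^s x_1\cdots x_{i-1}(1-x_i)r_i.
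$$
Its image contains $1-x_1\cdots x_i$ for every $i$, and the products $x_1\cdots x_i$ generate $G$ topologically. Hence $\delta$ is surjective. Put $K=\ker\delta$, and let $\pr_i:K\to R$ be the $i$-th projection. The module $K$ describes the first-order deformations of the $A_i$ by conjugation that preserve the product $x_1\cdots x_s$. The next lemma is where (S3) is used.

\begin{lemma}\label{lem:linear}
There are an integer $k$, indices $i(1),\ldots,i(k)$, and elements $\lambda_j\in\Gamma_0$ and $a_j\in A_{i(j)}$ such that
$$
I=\sum_{j=1}^k\lambda_j(1-a_j)\pr_{i(j)}(K).
$$
\end{lemma}

\begin{proof}
Let $\fb\subseteq I$ be the closure of the sum of all right ideals $\lambda(1-a)\pr_i(K)$ with $\lambda\in\Gamma_0$, $1\leq i\leq s$ and $a\in A_i$. Since $\Gamma_0$ is dense, $\fb$ is a two-sided ideal. It suffices to show that $\fb=I$. For then finitely many of these right ideals span the finite module $I/I\fm$, and Nakayama's lemma applies.

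Suppose that $\fb\neq I$. Then $G$ acts nontrivially on some finite $R/\fb$-module. As $G$ is perfect, it cannot act through a $p$-group, so this module has a nontrivial composition factor $V$. Thus $V$ is a nontrivial simple $\F_p[T]$-module with $\fb V=0$.

Let $E=\End_R(V)$, a finite field, and let $Y=\bigoplus_i V/V^{A_i}$. Consider the homomorphism of right $R$-modules
$$
\varepsilon:R^{\oplus s}\longrightarrow\Hom_E(V,Y),\qquad
\varepsilon(r_1,\ldots,r_s)(v)=\bigl(r_iv+V^{A_i}\bigr)_i.
$$
It is surjective, because $R$ maps onto $\End_E(V)$. If $r\in K$, then $(1-a)r_iV=0$ for all $a\in A_i$, that is, $r_iV\subseteq V^{A_i}$. So $\varepsilon$ kills $K$ and induces a surjection $I\to\Hom_E(V,Y)$. Composing it with the $E$-linear forms on $Y$ gives $|Y|$ distinct $R$-homomorphisms $I\to\Hom_E(V,E)$. Such homomorphisms correspond bijectively to continuous $1$-cocycles of $G$ with values in the dual module $V^*$. Therefore
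\begin{equation}\label{eq:too-many}
\sum_i c_V(A_i)=\dim_{\F_p}Y\leq\dim Z^1(G,V^*).
\end{equation}

Every such cocycle vanishes on $P$. Otherwise it would define an epimorphism $G\to V^*\rtimes T$ sending $P\leq\Frat(G)$ onto the complemented subgroup $V^*$, which is impossible. Hence $Z^1(G,V^*)=Z^1(T,V^*)$. Moreover, $c_V(A_i)=c_{V^*}(A_i)$ because $p\nmid|A_i|$. Thus \eqref{eq:too-many} contradicts (S3) for $V^*$.
\end{proof}

\subsection{One prime}\label{subsec:one-prime}

\begin{proposition}\label{prop:one-prime}
If $T$ has a $p$-system, then $G$ has a finitely generated perfect subgroup that maps onto $T$.
\end{proposition}

\begin{proof}
Take $k$, $i(j)$, $\lambda_j$ and $a_j$ from Lemma \ref{lem:linear}, and put $g=x_1\cdots x_s$. In the variables $u_{i,j}$, with $1\leq i\leq s$ and $1\leq j\leq k$, consider the conjugation words
$$
f_j(u)=\cj{u_{1,j}}{x_1}\cdots\cj{u_{s,j}}{x_s}\quad(1\leq j\leq k),\qquad
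f_0(u)=\prod_{j=1}^k\lambda_j\cdot\cj{u_{i(j),j}}{a_j}\cdot a_j^{-1}\lambda_j^{-1}.
$$
We have $f_j(1)=g$ for $j\geq1$, and $f_0(1)=1$. The derivative of $(f_1,\ldots,f_k,f_0)$ at $u=1$ is the map
$$
(R^{\oplus s})^{\oplus k}\longrightarrow I^{\oplus k}\oplus I,\qquad
\bigl(r^{(j)}\bigr)_j\longmapsto\Bigl(\bigl(\delta(r^{(j)})\bigr)_j,\ \sum_{j=1}^k\lambda_j(1-a_j)r^{(j)}_{i(j)}\Bigr).
$$
Its projection to $I^{\oplus k}$ is surjective, and by Lemma \ref{lem:linear} it maps $K^{\oplus k}$ onto $0\oplus I$. It is therefore surjective.

Since $G$ is perfect, $\Gamma_0'$ is dense in $G$. Since $[N,G]$ is open, we may choose $t\in g\Gamma_0'\cap[N,G]$. Lemma \ref{lem:approx} now gives a tuple $u$ with
\begin{equation}\label{eq:system}
f_1(u)=\cdots=f_k(u)=g,\qquad f_0(u)=t.
\end{equation}
Let $\Gamma$ be the abstract subgroup generated by the finite groups $A_i$ and $\cj{u_{i,j}}{A_i}$. It is finitely generated and maps onto $T$.

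Write $[h]$ for the class of $h$ in $\Gamma^{\ab}$, in additive notation. For each $j\geq1$, equation \eqref{eq:system} gives
$$
\sum_{i=1}^s\bigl([\cj{u_{i,j}}{x_i}]-[x_i]\bigr)=0.
$$
The $i$-th term is killed by the order of $x_i$. These orders are pairwise coprime, so every term vanishes. As $A_i=\langle x_i\rangle A_i'$, we get $[\cj{u_{i,j}}{a}]=[a]$ for all $a\in A_i$. The equation $f_0(u)=t$ now gives $[t]=0$, and hence $[g]=0$. Using coprimality once more, we find $[x_i]=0$ for every $i$. These classes generate $\Gamma^{\ab}$, so $\Gamma$ is perfect.
\end{proof}

\subsection{All primes}

From now on, commutator subgroups are abstract.

\begin{proof}[Proof of Theorem \ref{thm:frattini}]
The kernel of $\widetilde T\to T$ is the product of its Sylow subgroups $P_p$, where $p$ runs over the prime divisors of $|T|$. Put $G_p=\widetilde T/\prod_{q\neq p}P_q$. Then $\widetilde T$ is the fibre product of the groups $G_p$ over $T$. By Propositions \ref{prop:systems} and \ref{prop:one-prime}, each $G_p$ has a finitely generated perfect subgroup $\Gamma_p$ mapping onto $T$. Let $\Delta\leq\widetilde T$ be the fibre product of the $\Gamma_p$ over $T$. It has finite index in $\prod_p\Gamma_p$, so it is finitely generated. We show that $\Delta'$ is the required subgroup.

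Put $B_p=\ker(\Gamma_p\to T)$ and $M_p=[B_p,\Gamma_p]$. We regard $B_p$ as a subgroup of $\Delta$, supported in the $p$-th coordinate. Since $\Gamma_p$ is perfect, $B_p/M_p$ is a quotient of $H_2(T,\Z)$, so it is finite. Also $M_p=[B_p,\Delta]\leq\Delta'$. Hence $\Delta'$ has finite index in $\Delta$ and is finitely generated.

The three subgroups lemma and $\Gamma_p=\Gamma_p'$ give $[M_p,\Gamma_p]=M_p$. As $\Delta'$ maps onto $\Gamma_p$, we obtain $M_p=[M_p,\Delta']\leq\Delta''$. The group $\Delta/\prod_pM_p$ is a central extension of the perfect group $T$, so its derived subgroup is perfect. Therefore $\Delta'=\Delta''$. Finally, $\Delta'$ maps onto $T$, so it is dense in $\widetilde T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prosolvable}]
A perfect subgroup has trivial image in every solvable quotient, so a prosolvable group has no nontrivial perfect subgroup. Conversely, let $G$ be a profinite group that is not prosolvable. Some closed subgroup $H\leq G$ maps continuously onto a minimal simple group $T$. By projectivity, $\widetilde T\to T$ lifts to a homomorphism $\widetilde T\to H$. The image of the subgroup given by Theorem \ref{thm:frattini} is finitely generated and perfect. It is nontrivial because it maps onto $T$.
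\end{proof}

\section{Finite perfect images}\label{sec:images}

For a finite group $G$, let $G_0$ be the intersection of the normal subgroups with almost simple quotient. If $G$ is perfect, then these quotients are simple, by the solvability of outer automorphism groups of simple groups. In that case $G/G_0$ is a direct product of simple groups. We use two deep results.

\begin{theorem}[{Nikolov--Segal \cite[Theorem 1.1]{NS}}]\label{thm:NS}
Let $G$ be a $d$-generated finite group, and suppose that $G=G_0\langle y_1,\ldots,y_r\rangle=G'\langle y_1,\ldots,y_r\rangle$. Then $G$ is generated by a number of conjugates of the $y_i$ that is bounded in terms of $r$ and $d$.
\end{theorem}

\begin{theorem}[Liebeck--Shalev \cite{LS}]\label{thm:LS}
For every $\epsilon>0$ there is an integer $m$ with the following property. If $C$ is a conjugacy class of a simple group $S$ and $|C|\geq|S|^\epsilon$, then every element of $S$ is a product of $m$ elements of $C$.
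\end{theorem}

\begin{lemma}\label{lem:large-classes}
There is an absolute constant $\epsilon>0$ such that every simple group $S$ satisfies one of the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every nontrivial conjugacy class of $S$ has size at least $|S|^\epsilon$.
\item $S$ contains a copy of $\Alt(5)$ each of whose nontrivial elements has at least $|S|^\epsilon$ conjugates in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Alt(5)$ act on $m$ points with $\lfloor m/60\rfloor$ regular orbits and at most $59$ fixed points, and let $y\neq1$ be one of its elements.

The permutation $y$ has at most $m/2+59$ cycles, so its centralizer in the symmetric group has order at most $m^{m/2+59}$. Hence $\Alt(m)$ satisfies (ii) with $\epsilon=1/10$ once $m$ is large.

Next regard $y$ as a permutation matrix in $\SL_m(q)$. The algebra of matrices commuting with $y$ has dimension equal to the number of orbits of $\langle y\rangle$ on ordered pairs of points. This number is at most $(m^2+59^2)/2$. So the image of $y$ in any central quotient of $\SL_m(q)$ has at least $q^{m^2/2-O(1)}$ conjugates, with an absolute implied constant. A classical simple group over $\F_q$ with natural module of dimension $n$ has order at most $q^{n^2}$. For large $n$ it contains a central quotient of $\SL_m(q)$ with $m=\lfloor n/2\rfloor-1$, inside a Levi subgroup. Hence it satisfies (ii) with $\epsilon=1/10$ once $n$ is large.

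The remaining simple groups have bounded order, or are of Lie type and bounded rank. For these groups there is a fixed $\epsilon>0$ such that every proper subgroup has index at least $|S|^\epsilon$; see \cite{BCP} and \cite[Section 1.3]{NS}. Applying this to centralizers gives (i).
\end{proof}

\begin{proposition}\label{prop:reduction}
Let $H$ be a projective profinite group, and let $\Gamma\leq H$ be a finitely generated abstract subgroup. Let $\mathcal T$ be the class of minimal simple groups $T$ for which some continuous epimorphism $H\to T$ is nontrivial on $\Gamma$, and suppose that $\Alt(5)\in\mathcal T$. For every $d$, some free product of finitely many copies of $\Gamma$ maps onto every $d$-generated finite perfect group each of whose simple quotients has a section in $\mathcal T$.
\end{proposition}

\begin{proof}
Fix a finite generating set $X$ of $\Gamma$, and take $\epsilon$ from Lemma \ref{lem:large-classes}. Let $G$ be as in the statement, and write $G/G_0=S_1\times\cdots\times S_k$ with $S_i$ simple.

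For each $i$ there is a continuous homomorphism $H\to S_i$ under which some element of $X$ has at least $|S_i|^\epsilon$ conjugates. In case (ii) of Lemma \ref{lem:large-classes}, we use $H\to\Alt(5)\leq S_i$. In case (i), some subgroup of $S_i$ maps onto a group $T\in\mathcal T$. We lift the epimorphism $H\to T$ to this subgroup by projectivity, and the lift is nontrivial on $X$.

By projectivity again, the resulting homomorphism $H\to G/G_0$ lifts to $\psi:H\to G$. Take $m$ from Theorem \ref{thm:LS}. The product, over $x\in X$, of the $m$-th powers of the conjugacy classes of $\psi(x)G_0$ is all of $G/G_0$, since this holds in each factor $S_i$. Hence $G$ is generated modulo $G_0$ by $dm|X|$ conjugates of elements of $\psi(X)$. As $G=G'$, Theorem \ref{thm:NS} shows that $G$ is generated by a number of conjugates of $\psi(\Gamma)$ that is bounded in terms of $d$ and $|X|$.
\end{proof}

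\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H$ be the free profinite product of the groups $\widetilde T$, where $T$ runs over the finitely many minimal simple groups of order at most $\max\{n,60\}$. This group is projective and maps onto each of its free factors. Let $\Gamma\leq H$ be generated by the subgroups given by Theorem \ref{thm:frattini}, one in each factor. Then $\Gamma$ is finitely generated and perfect. A simple group with a simple section of order at most $n$ has a minimal simple section of order at most $n$. Proposition \ref{prop:reduction} therefore gives a finitely generated perfect group with the required quotients. Keeping only finitely many of its relations, including enough to make the abelianization trivial, we obtain $\Gamma_{d,n}$.

For the last assertion, we check that every simple group not listed in \eqref{eq:families} has a simple section of bounded order. This is clear for alternating and sporadic groups. The classical groups not listed in \eqref{eq:families}, and the groups of types $F_4$, $E_6$, ${}^2E_6$, $E_7$ and $E_8$, have a section $\PSL_2(q^2)$, which contains $\Alt(5)$. The groups $G_2(q)$ and ${}^3D_4(q)$ have a section $\PSL_2(7)$. Finally, ${}^2G_2(q)$ contains ${}^2G_2(3)'$, and ${}^2F_4(q)$ contains ${}^2F_4(2)'$.
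\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B2}]
Let $G$ be as in the statement. For suitable $d$ and $n$, Theorem \ref{thm:main} shows that $\Gamma_{d,n}$ maps onto $G/U$ for every open normal subgroup $U$. The sets of these epimorphisms form an inverse system of nonempty finite sets. An element of the inverse limit is a homomorphism $\Gamma_{d,n}\to G$ with dense image. If $G$ is virtually prosolvable, then its simple quotients have bounded order, so the hypothesis holds.
\end{proof}

\section{Simple quotients of rank one}\label{sec:rank-one}

Consider the profinite group
$$
\fS=\prod_{q\geq4,\ q\neq5}\PSL_2(q)\ \times\prod_{q=2^{2r+1}\geq8}\Sz(q).
$$
Its factors are pairwise non-isomorphic simple groups, so $\fS$ and $\widetilde{\fS}$ are $2$-generated and perfect. Since $\PSL_2(5)\cong\PSL_2(4)\cong\Alt(5)$, every minimal simple group other than $\PSL_3(3)$ occurs as a factor.

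\begin{lemma}\label{lem:enough}
Let $\Gamma_1\leq\widetilde{\fS}$ be a finitely generated subgroup with nontrivial image in every simple factor of $\fS$. For every $d$ there is a finitely presented group, whose abelianization is a quotient of a finite power of $\Gamma_1^{\ab}$, that maps onto all $d$-generated finite perfect groups.
\end{lemma}

\begin{proof}
Let $H$ be the free profinite product of $\widetilde{\fS}$ and the universal Frattini cover of $\PSL_3(3)$. Let $\Gamma$ be generated by $\Gamma_1$ and the perfect subgroup of the second factor given by Theorem \ref{thm:frattini}. Apply Proposition \ref{prop:reduction}, in which $\mathcal T$ now contains all minimal simple groups. Then pass to a finitely presented cover with the same abelianization.
\end{proof}

\begin{corollary}\label{cor:one-group}
Conjecture A holds if and only if $\widetilde{\fS}$ has a dense finitely generated perfect subgroup.
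\end{corollary}

\begin{proof}
One implication is Lemma \ref{lem:enough}. The other follows from the compactness argument in the proof of Corollary \ref{cor:B2}.
\end{proof}

We now construct a subgroup $\Gamma_1$ with finite abelianization. It will be the image of a fibre product of two free products of finite cyclic groups.

\subsection{Normal generation}

\begin{lemma}\label{lem:normal-generation}
Let $t,c\in\fS$ have all their coordinates nontrivial. Every finite subset $X\subseteq\fS$ lies in a finitely generated subgroup that contains $t$ and $c$ and is normally generated by each of them.
\end{lemma}

\begin{proof}
In each factor choose two opposite Borel subgroups. Let $U^+,U^-,H\leq\fS$ be the products of their unipotent radicals and of their common tori. We need two facts.

First, $\fS=U^+U^-U^+U^-U^+$. Indeed, in each factor the set $U^+U^-U^+$ contains the big Bruhat cell, which has more than half of the elements. For $\PSL_2(q)$ this is a matrix computation. For $\Sz(q)$, conjugation by the torus multiplies the torus part of an element of the big cell by an arbitrary square, and the torus has odd order.

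Second, there is a finitely generated subgroup $H_0\leq H$ such that $[V,H_0]=V$ for every $H_0$-invariant subgroup $V$ of $U^+$ or $U^-$. To see this, let $M$ be one of the four abelian groups $Z(U^\pm)$ and $U^\pm/Z(U^\pm)$. Each nonzero coordinate of $M$ is a copy of $\F_q$, on which the torus acts through all nonzero squares. For $q\notin\{2,3,5\}$, the element $1\in\F_q$ is a sum of two nonzero squares. So there are $h_1,h_2\in H$ such that $(1-h_1)+(1-h_2)$ acts as the identity on $M$. Let $H_0$ be generated by these elements for the four choices of $M$. Then $[V,H_0]$ contains $V\cap Z(U^\pm)$ and maps onto $V/(V\cap Z(U^\pm))$, so it equals $V$.

The factors of $\fS$ have bounded rank, so their nontrivial classes satisfy the hypothesis of Theorem \ref{thm:LS} for a fixed $\epsilon$, as in Lemma \ref{lem:large-classes}. Hence each generator of $H_0$ is a product of $\fS$-conjugates of $t$, and also a product of $\fS$-conjugates of $c$. Enlarge $X$ to contain $t$, $c$ and the finitely many conjugating elements involved. Write each element of $X$ as a product of elements of $U^+\cup U^-$. Let $V^\pm\leq U^\pm$ be the smallest $H_0$-invariant subgroups containing the factors that occur, and put $Q=\langle V^+,V^-\rangle$.

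The group $Q$ contains $X$, and hence $H_0$. It is generated by $H_0$ and finitely many further elements, so it is finitely generated. The normal closure in $Q$ of either $t$ or $c$ contains $H_0$. It therefore contains $[V^\pm,H_0]=V^\pm$, and so equals $Q$.
\end{proof}

\begin{lemma}\label{lem:common-quotient}
There are a finitely presented group $\Omega$ with $H_2(\Omega,\Z)$ finite, elements $t,c\in\Omega$ with $t^2=c^{15}=1$, and a homomorphism $\Omega\to\fS$, such that each of $t$ and $c$ normally generates $\Omega$ and has nontrivial image in every factor of $\fS$.
\end{lemma}

\begin{proof}
Let $t\in\fS$ be an involution in every coordinate. Let $c\in\fS$ have order $3$ in each $\PSL_2(q)$ and order $5$ in each $\Sz(q)$. We claim that each of $t$ and $c$ is a product of two commuting conjugates of itself. It suffices to check this in each factor.

Each factor contains a Klein four-group and has one class of involutions, which proves the claim for $t$. In $\PSL_2(q)$ with $3\nmid q$, the element $c$ is conjugate to $c^{-1}$, and $c=c^{-1}c^{-1}$. If $3\mid q$, then $c$ is unipotent, and we use that $1$ is a sum of two nonzero squares in $\F_q$. In $\Sz(q)$ we choose $c$ inside $\Sz(2)\cong C_5\rtimes C_4$. Then $c$ is conjugate to $c^3$, and $c=c^3c^3$.

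Apply Lemma \ref{lem:normal-generation}, with $X$ containing the conjugating elements in the claim. Keep finitely many relations of the resulting group. This gives a finitely presented group $Q$ with a homomorphism to $\fS$, and elements $t,c\in Q$ over the chosen ones with $t^2=c^{15}=1$. We keep enough relations for each of $t$ and $c$ to generate $Q$ normally, and to be a product of two commuting conjugates of itself in $Q$. The abelianization of $Q$ is killed by $2$ and by $15$, so $Q$ is perfect.

Let $\Omega$ be the quotient of the universal central extension of $Q$ by the torsion subgroup of $H_2(Q,\Z)$. It is a perfect central extension of $Q$ by a finitely generated free abelian group $C$, so it is finitely presented. Its Schur multiplier is the torsion subgroup of $H_2(Q,\Z)$, which is finite.

For $e\in Q$ with $e^m=1$, choose a lift $\hat e\in\Omega$ and put
$$
\rho(e)=\hat e^{\,m}\otimes\tfrac1m\in C\otimes(\mathbb Q/\Z).
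$$
This is independent of $m$ and $\hat e$, and is invariant under conjugation. It vanishes exactly when $e$ has a lift of the same order. Lifts of commuting torsion elements commute, because $C$ is torsion-free, so $\rho$ is additive on such pairs. The claim therefore gives $\rho(t)=2\rho(t)$ and $\rho(c)=2\rho(c)$. Thus $t$ and $c$ have lifts of the same orders. Each lift normally generates $\Omega$ modulo the centre, and hence normally generates the perfect group $\Omega$.
\end{proof}

\subsection{Finite abelianization}

\begin{proof}[Proof of Theorem \ref{thm:finite-ab}]
Take $\Omega$, $t$ and $c$ from Lemma \ref{lem:common-quotient}. The group $\Omega$ is generated by finitely many conjugates of $t$, and also by finitely many conjugates of $c$. So there are epimorphisms
$$
\Lambda_1=C_2*\cdots*C_2\twoheadrightarrow\Omega,\qquad
\Lambda_2=C_{15}*\cdots*C_{15}\twoheadrightarrow\Omega,
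$$
with finitely many factors in each free product. Put $\Delta=\Lambda_1\times_\Omega\Lambda_2$ and $B=\ker(\Lambda_2\to\Omega)$. Then $\Delta$ is an extension of $\Lambda_1$ by $B$, and it acts on $B$ through its surjection onto $\Lambda_2$. Since $\Omega$ is finitely presented, $B$ is the normal closure of a finite set. Hence $\Delta$ is finitely generated. The exact sequences
$$
H_2(\Omega,\Z)\longrightarrow B/[B,\Lambda_2]\longrightarrow\Lambda_2^{\ab},\qquad
B/[B,\Lambda_2]\longrightarrow\Delta^{\ab}\longrightarrow\Lambda_1^{\ab}
$$
show that $\Delta^{\ab}$ is finite.

Write the pronilpotent kernel of $\widetilde{\fS}\to\fS$ as $P_2\times P_{2'}$, where $P_2$ is its Sylow $2$-subgroup. Then $\widetilde{\fS}$ is the fibre product of $\widetilde{\fS}/P_2$ and $\widetilde{\fS}/P_{2'}$ over $\fS$. Apply the Schur--Zassenhaus theorem to each cyclic free factor. It shows that $\Lambda_1\to\fS$ lifts to $\widetilde{\fS}/P_2$, and that $\Lambda_2\to\fS$ lifts to $\widetilde{\fS}/P_{2'}$. Together these lifts define a homomorphism $\Delta\to\widetilde{\fS}$ lying over $\Delta\to\Omega\to\fS$.

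Its image $\Gamma_1$ is finitely generated, has finite abelianization, and has nontrivial image in every factor of $\fS$. Lemma \ref{lem:enough} gives the first assertion. The second follows by compactness, as in the proof of Corollary \ref{cor:B2}.
\end{proof}

\begin{remark}
The method of Section \ref{sec:frattini} does not apply uniformly to the factors of $\fS$. By Lemma \ref{lem:scott} and (S2), it works with generating elements of coprime orders, and for $p=2$ these orders must involve at least two odd primes. If $r$ is prime, then every odd prime divisor of $|\PSL_2(2^r)|$ other than $3$ is congruent to $1$ modulo $r$. So the orders cannot stay bounded as $r$ grows. We do not know whether this is a limitation of the method or whether $\widetilde{\fS}$ is a counterexample to Conjecture B2.
\end{remark}

\end{document}
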